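\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bbm}

\newtheorem{theorem}{Theorem}
\newtheorem*{observation}{Observation}
\newtheorem*{corollary}{Corollary}
\newcommand{\eins}{\mathbbm 1}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ketbra}[1]{|#1\rangle\langle #1|}
\newcommand{\exs}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Two tilted measurement settings detect multipartite\\ entanglement in almost pure noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct witnesses for genuine multipartite entanglement that need two local measurement settings and whose white-noise tolerance tends to one exponentially in the number $N$ of qubits. They exist for all connected graph states of bounded degree, whatever the chromatic number. For cluster states they work down to visibility $\mathrm{poly}(N)\,2^{-N/2}$, which is within a polynomial factor of what full tomography could achieve. The two settings differ by a small tilt, whereas two Pauli settings can never tolerate more than $50\%$ noise. We also find the exact optimum for the linear cluster state with the two Pauli settings of T\'oth and G\"uhne. For large $N$ it raises their $25\%$ to $50\%$.
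\end{abstract}

\section*{Introduction}

An experiment on many qubits can claim to have entangled all of them only if it excludes states in which the qubits fall into two independent groups. A pure state is \emph{biseparable} if it is a product across some cut $M|\bar M$ of the qubits. A mixed state is biseparable if it is a mixture of such states, possibly with different cuts. All other states have \emph{genuine multipartite entanglement}. By a \emph{witness} we mean an observable with nonnegative mean on all biseparable states. It suffices to check this on pure states.

The cost of a witness is usually counted in \emph{local measurement settings}. A setting fixes one projective measurement on each qubit and yields the joint distribution of the $N$ outcomes. One such distribution can always be reproduced by a separable state, so at least two settings are needed. The quality of a witness for a target $\ket{G}$ is judged on the states
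\begin{equation}
\varrho(p)=(1-p)\ketbra{G}+p\,\frac{\eins}{2^N}.
\end{equation}
The \emph{noise tolerance} is the supremum of the $p$ for which $\varrho(p)$ is detected, and $1-p$ is the \emph{visibility}.

T\'oth and G\"uhne found two-setting witnesses whose tolerance tends to $1/3$ for GHZ states and to $1/4$ for cluster states \cite{TG04}. They proved them optimal among the two-setting stabilizer witnesses that dominate a positive multiple of $\eins/2-\ketbra{G}$ \cite{TG05}. For a graph state of chromatic number $\chi$, the same method uses $\chi$ settings \cite{TG05,Zhou}. It has also been extended to qudits \cite{SMA}.

Jungnitsch, Moroder and G\"uhne showed that large cluster states are far more robust than these numbers suggest \cite{JMG1,JMG2}. Their witness for the linear cluster state reaches a visibility of order $N2^{-N/3}$, but it contains the full projector $\ketbra{G}$. They also improved the two-setting witnesses \cite{JMG2}. Like the nonlinear criteria of Ref.~\cite{Knips}, those witnesses use Pauli settings, and we will see that this limits the tolerance to $1/2$. General measurement directions have been optimized numerically for various states of up to six qubits \cite{Rosebush}.

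In this paper we show that the smallest possible number of settings is compatible with a tolerance close to one. We first determine what Pauli settings can do (Theorem~\ref{pauli}). We then pass their limit by making the second setting a slightly tilted copy of the first (Theorem~\ref{tilt}). For cluster states this gives the best possible exponent. Finally we treat all connected graphs of bounded degree (Theorem~\ref{all}).

Our tools are the stabilizing operators. Throughout, $G$ is a connected graph on $N\ge2$ vertices with degrees at most $\Delta$. The set of neighbors of $k$ is $\NN(k)$, and $\NN[k]=\NN(k)\cup\{k\}$. We write $X_T$, $Y_T$, $Z_T$ for products of Pauli matrices over a set $T$ of qubits. The graph state $\ket{G}$ is the common $+1$ eigenvector of the operators
\begin{equation}
S_k=X_kZ_{\NN(k)}.
\end{equation}
A star gives the GHZ state up to local unitaries. A chain, or more generally a rectangular lattice, gives a cluster state \cite{BR}.

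We will use one inequality from Ref.~\cite{TG05}. Let $P$ and $Q$ be commuting tensor products of Pauli matrices whose restrictions to $M$ anticommute. Then
\begin{equation}
\exs{P}+\exs{Q}\le1\qquad\text{for product states across }M|\bar M.
\label{anti}
\end{equation}
Indeed, $\exs{P_M}^2+\exs{Q_M}^2\le1$, the same holds on $\bar M$, and the Cauchy--Schwarz inequality gives (\ref{anti}).

\section*{Detecting cluster states with Pauli settings}

Let $G$ be two-colorable, with color classes $I$ and $J$. The settings of Ref.~\cite{TG04} are $X$ on $I$ with $Z$ on $J$, and the reverse. The first one reveals the \emph{syndrome} $s\subseteq I$, that is, the set of $j\in I$ with $S_j=-1$. Let $P_I(s)$ be the projector onto this syndrome. Let $\LL_I$ be the family of nonempty sets contained in $\NN(l)$ for some $l\in J$. Define $P_J(s)$ and $\LL_J$ in the same way with the colors exchanged, and put
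\begin{equation}
\WW_1=\eins-P_I(\emptyset)-P_J(\emptyset)
+\sum_{s\in\LL_I}P_I(s)+\sum_{s\in\LL_J}P_J(s).
\label{W1}
\end{equation}
Summing over all nonempty syndromes instead would give the witness $3\cdot\eins-2[P_I(\emptyset)+P_J(\emptyset)]$ of Ref.~\cite{TG04}. Thus $\WW_1$ detects every state detected there. It penalizes only local syndromes, which white noise rarely produces. The idea of subtracting stabilizer projectors from a known witness is due to Refs.~\cite{JMG1,JMG2}. The choice (\ref{W1}) turns out to be optimal for the chain.

\begin{theorem}\label{pauli}
$\WW_1$ is a witness with noise tolerance
\begin{equation}
p_*=\Big[2+\frac{|\LL_I|-1}{2^{|I|}}+\frac{|\LL_J|-1}{2^{|J|}}\Big]^{-1}.
\label{pstar}
\end{equation}
For the chain, $|\LL_I|=2|I|-1$ and $|\LL_J|=2|J|-1$, and no criterion based on these two settings, linear or not, tolerates more noise.
\end{theorem}

\begin{proof}
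Fix a cut and identify sets with binary vectors. For $a\subseteq I$ and $b\subseteq J$, let $S^a$ and $S^b$ be the corresponding products of stabilizing operators. Let $\omega(a,b)$ be the parity of the number of edges between $a$ and $b$ that cross the cut. The form $\omega$ is bilinear, and the restrictions of $S^a$ and $S^b$ to $M$ anticommute exactly when $\omega(a,b)=1$.

Choose a crossing edge with ends $j\in I$ and $l\in J$. Let $s\in\LL_I$ be the set of neighbors of $l$ across the cut, and $s'\in\LL_J$ that of $j$. Expanding the projectors gives
\[
P_I(\emptyset)-P_I(s)=\mathbb E\,S^{j+a},\qquad
P_J(\emptyset)-P_J(s')=\mathbb E\,S^{l+b},
\]
where $a$ is uniform on the subspace $\omega(a,l)=0$ and $b$ is uniform on the subspace $\omega(j,b)=0$. On these subspaces $\omega(j+a,l+b)=1+\omega(a,b)$.

We now couple $a$ and $b$ so that $\omega(a,b)=0$ always. Choose bases of the two subspaces in which $\omega(a,b)=\sum_{i\le r}a_ib_i$. Draw $a$ uniformly and set $b_1=a_2$, $b_2=a_1$, $b_3=a_4$, $b_4=a_3$, and so on. If $r$ is odd, set $b_r=a_r+1$. Draw the remaining coordinates of $b$ uniformly. Then $b$ is uniform and $\omega(a,b)=0$. Averaging (\ref{anti}) over this coupling shows that
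\[
\exs{P_I(\emptyset)-P_I(s)+P_J(\emptyset)-P_J(s')}\le1
\]
for product states. The other terms of $\WW_1$ are positive, so $\WW_1$ is a witness. Its mean is $-1$ on $\ket{G}$ and $1/p_*-1$ on $\eins/2^N$, which gives (\ref{pstar}).

For the chain, $\LL_I$ consists of the single vertices of $I$ and the pairs $\{j,j+2\}\subseteq I$, and similarly for $\LL_J$. Let $\pi_s=Z_s\ketbra{G}Z_s$ and
\[
\varrho'=p_*\sum_{K\in\{I,J\}}2^{-|K|}
\Big[\sum_{s\in\LL_K}(\pi_\emptyset+\pi_s)
+\sum_{\emptyset\ne s\subseteq K,\ s\notin\LL_K}\pi_s\Big].
\]
By (\ref{pstar}), $\tr\varrho'=1$. Every nonempty syndrome on $K$ has probability $p_*2^{-|K|}$, as it does in $\varrho(p_*)$. For mixtures of the $\pi_s$, the outcome distribution of each setting depends only on the distribution of its syndrome. Hence the two settings cannot distinguish $\varrho'$ from $\varrho(p_*)$.

An equal mixture of two states that differ by a Pauli matrix on one qubit is biseparable, since that qubit has been dephased. This applies to $\pi_\emptyset+\pi_s$ for $s\in\LL_K$, because $Z_jZ_{j+2}\ket{G}=X_{j+1}\ket{G}$. The remaining sets are those with $\max s-\min s\ge4$. Adding or removing the vertex $\min s+2$ groups them into pairs that differ by a single $Z$. So $\varrho'$ is biseparable. Mixing it with white noise reproduces the data of $\varrho(p)$ for every $p>p_*$.
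\end{proof}

Table~\ref{tab} lists values of (\ref{pstar}) for the chain. In general $|\LL_I|,|\LL_J|\le N2^\Delta$ and $|I|,|J|\ge(N-1)/\Delta$, so $p_*\to1/2$ for bounded degree. A standard dephasing argument shows that no other pair of Pauli settings can go further.

\begin{observation}
If the directions of two settings are parallel or orthogonal on each qubit, their noise tolerance is at most $1/2$ for every target state.
\end{observation}

\begin{proof}
If the directions are parallel on some qubit, dephasing that qubit gives a biseparable state with the same data. Otherwise the two product bases are mutually unbiased. Dephase the target in one of them, chosen by a fair coin. The result is fully separable and has the data of $\varrho(1/2)$. For larger $p$, add white noise.
\end{proof}

\section*{Detecting cluster states with tilted settings}

The last proof relies on states that pass the test of one setting and look random in the other. When the settings are nearly parallel, this is no longer possible. Each setting can then recognize and discard almost all of the white noise, while the small angle between them still gives access to coherences.

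Let $I$ be an independent set of $G$, that is, a set with no internal edges, and let $J$ be its complement. From now on we work in the local frame obtained by applying a Hadamard gate to each qubit of $I$. For $l\in J$ put $V_l=\NN(l)\cap I$ and $g_l=V_l\cup\{l\}$. The stabilizing operators become
\begin{equation}
S_j=Z_{\NN[j]}\quad(j\in I),\qquad
S_l=X_{g_l}Z_{\NN(l)\cap J}\quad(l\in J).
\label{frame}
\end{equation}
We identify basis strings with sets of qubits and add them modulo two. The diagonal operator
\[
\nu=\sum_{j\in I}\frac{\eins-S_j}{2}
\]
counts the violated stabilizer conditions on $I$. The strings with $\nu=0$ form a linear code $C$, spanned by the $g_l$. A codeword is determined by its bits on $J$. Let $\Pi$ be the projector onto $\nu=0$, so that $\tr\Pi=2^{|J|}$.

In this section we assume that
\begin{equation}
\text{for each $l\in J$, the only codewords contained in $\NN[l]$ are $\emptyset$ and $g_l$.}
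\label{cond}
\end{equation}
This holds when $I$ is a color class of a two-colorable graph, and hence for cluster states. It also holds for any maximal independent set in a graph without cycles of length three or four. There the sets $V_k$ with $k\in\NN[l]\cap J$ are nonempty and disjoint.

Fix a parameter $0<\kappa\le1/2$ and set
\begin{equation}
\theta=\kappa^{1+\Delta/2},\qquad m=\frac{N}{(\sin\theta)^{\Delta+1}},\qquad A=e^{\kappa N}.
\end{equation}
The first setting measures $Z$ on every qubit. The second measures
\[
B=\cos\theta\,Z+\sin\theta\,X
\]
on every qubit. Thus $B_T=UZ_TU^\dagger$ with $U=(e^{-i\theta Y/2})^{\otimes N}$.

With $\gamma_l=(\sin\theta)^{|g_l|}(\cos\theta)^{|\NN[l]|-|g_l|}$, define
\begin{equation}
O=-\sum_{l\in J}\frac{B_{\NN[l]}}{\gamma_l},\qquad
D=\sum_{l\in J}\Big[\eins+\frac{(\cos\theta)^{|\NN[l]|}}{\gamma_l}Z_{\NN[l]}\Big].
\end{equation}
Since $\gamma_l\ge(\sin\theta)^{\Delta+1}$, we have $\|O\|\le m$ and $\|D\|\le2m$. Let $\Gamma_0$ project onto the strings with $\kappa^\nu\ge1/(4mA)$, and put
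\begin{equation}
\Gamma=U\Gamma_0U^\dagger,\qquad \Lambda=2\min\{1,\,4mA^2\kappa^\nu\},
\end{equation}
where the minimum is taken string by string. Our witness is
\begin{equation}
\WW_2=O\Gamma+\big(D-\tfrac12\eins\big)\Pi+6m^2\Lambda(\eins-\Pi).
\label{W2}
\end{equation}
The first term is measured with the second setting. The factor $\Gamma$ gives the value zero to every run whose outcomes violate too many of the parity conditions. The other two terms are measured with the first setting. The last one penalizes outcomes just outside the code and is very small on typical outcomes of white noise.

\begin{theorem}\label{tilt}
If (\ref{cond}) holds, then $\WW_2$ is a witness and
\begin{equation}
\tr[\WW_2\varrho(p)]\le-\frac{1-p-v_0}{4},\qquad
v_0=256\,m^3e^{3\kappa N}\,2^{-|I|}.
\label{v0}
\end{equation}
In particular, $\varrho(p)$ is detected whenever its visibility exceeds $v_0$.
\end{theorem}

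\begin{proof}
\emph{(i) Restriction to the code.} Expanding $B_{\NN[l]}$ gives terms $X_TZ_{\NN[l]\setminus T}$ with $T\subseteq\NN[l]$. Between two factors $\Pi$, such a term vanishes unless $T\in C$. By (\ref{cond}) and (\ref{frame}),
\[
\Pi B_{\NN[l]}\Pi=\big[(\cos\theta)^{|\NN[l]|}Z_{\NN[l]}+\gamma_lS_l\big]\Pi .
\]
Therefore
\begin{equation}
\Pi(O+D)\Pi=L:=\sum_{l\in J}(\eins-S_l)\Pi .
\label{L}
\end{equation}
Each term of $L$ is positive, and $L\ket{G}=0$.

\emph{(ii) A bound for product states.} We claim that every product state $\ket{\phi}$ across a cut $M|\bar M$ satisfies
\begin{equation}
\exs{L}-\exs{\Pi}+\exs{\Lambda(\eins-\Pi)}\ge0.
\label{ideal}
\end{equation}
Suppose first that the cut splits some $g_l$ into nonempty parts $T$ and $T'$, with $l\in T'$. We bound coherences by populations, following G\"uhne and Seevinck \cite{GS}. The amplitudes of a product state obey $\phi_c\phi_{c+g_l}=\phi_{c+T}\phi_{c+T'}$. Since $C+T=C+T'$,
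\[
\exs{S_l\Pi}\le\sum_{c\in C}|\phi_c\phi_{c+g_l}|
=\sum_{c\in C}|\phi_{c+T}\phi_{c+T'}|
\le\sum_{y\in C+T}|\phi_y|^2.
\]
The strings in $C+T$ have $1\le\nu=|T|\le\Delta$. On them $\Lambda=2$, because $m\kappa^\Delta\ge1$. Together with $L\ge(\eins-S_l)\Pi$, this gives (\ref{ideal}).

If no $g_l$ is split, then no edge between $I$ and $J$ crosses the cut. Then $\Pi$ factorizes across the cut, and $\Pi\ket{\phi}$ is again a product vector. As $G$ is connected, some edge $\{k,l\}\subseteq J$ crosses the cut. Inequality (\ref{anti}) gives $\exs{(S_k+S_l)\Pi}\le\exs{\Pi}$. Hence $\exs{L}\ge\exs{\Pi}$, and (\ref{ideal}) holds again.

\emph{(iii) Comparison of the two settings.} Write $U^\dagger=\sum_Tu_TY_T$, where $|u_T|\le(\theta/2)^{|T|}$. Flipping one bit changes $\nu$ by at most $\Delta$, so $\|\kappa^{\pm\nu/2}Y_T\kappa^{\mp\nu/2}\|\le\kappa^{-\Delta|T|/2}$. It follows that
\[
\|\kappa^{\pm\nu/2}U^\dagger\kappa^{\mp\nu/2}\|
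\le\big(1+\tfrac12\theta\kappa^{-\Delta/2}\big)^N
=(1+\kappa/2)^N\le\sqrt A .
\]
Equivalently, $U\kappa^{\pm\nu}U^\dagger\le A\kappa^{\pm\nu}$. By definition, $\Gamma_0\le4mA\kappa^\nu$ and $\eins-\Gamma_0\le\kappa^{-\nu}/(4mA)$. Hence
\begin{equation}
\Gamma\le4mA^2\kappa^\nu,\qquad \Pi(\eins-\Gamma)\Pi\le\frac{\Pi}{4m}.
\label{gate}
\end{equation}
Split any vector as $\psi=\psi'+\psi''$, where $\psi'$ is its part on the strings with $4mA^2\kappa^\nu\ge1$. Then $\|\Gamma\psi\|^2\le2\|\psi'\|^2+2\|\Gamma\psi''\|^2\le\exs{\psi|\Lambda|\psi}$. Thus $\Gamma\le\Lambda$.

\emph{(iv) The witness property.} For a product state $\phi$, put $\phi_0=\Pi\phi$, $\phi_1=\phi-\phi_0$ and $\lambda=\exs{\phi_1|\Lambda|\phi_1}$. By (iii), $\|\Gamma\phi_1\|^2\le\lambda$. Using (\ref{gate}) and the fact that $O$ commutes with $\Gamma$, we get
\begin{align}
|\exs{\phi_0|O(\eins-\Gamma)|\phi_0}|&\le\tfrac14\|\phi_0\|^2,\label{quarter}\\
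2|\exs{\phi_0|O\Gamma|\phi_1}|&\le2m\|\phi_0\|\sqrt\lambda\le\tfrac14\|\phi_0\|^2+4m^2\lambda,\nonumber\\
|\exs{\phi_1|O\Gamma|\phi_1}|&\le m\lambda.\nonumber
\end{align}
With (\ref{L}) and $m\ge1$, these yield
\[
\exs{\WW_2}\ge\exs{L}-\|\phi_0\|^2+(2m^2-m)\lambda\ge\exs{L}-\exs{\Pi}+\lambda .
\]
The right side is nonnegative by (\ref{ideal}).

\emph{(v) The noise tolerance.} Inequality (\ref{quarter}) holds for every vector in the code space, including $\ket{G}$. So $\exs{G|\WW_2|G}\le-1/2+1/4=-1/4$. Next, $\tr\kappa^\nu=2^{|J|}(1+\kappa)^{|I|}\le2^{|J|}A$, and therefore $\tr\Lambda\le8mA^32^{|J|}$. Since $\Gamma\le\Lambda$ and $2\Pi\le\Lambda$,
\[
\tr\WW_2\le(m+m+6m^2)\tr\Lambda\le64\,m^3A^32^{|J|}.
\]
These two estimates give (\ref{v0}).
\end{proof}

The mean of $\WW_2$ can be estimated from a finite sample. Each run contributes a value of modulus at most $12m^2$. If $1-p\ge2v_0$, the mean is at most $-(1-p)/8$. By Hoeffding's inequality \cite{Hoeffding},
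\begin{equation}
O\big(m^4(1-p)^{-2}\log(1/\delta)\big)
\label{runs}
\end{equation}
independent runs then distinguish $\varrho(p)$ from every biseparable state with error probability at most $\delta$.

\begin{corollary}
Consider cluster states on rectangular lattices of a fixed dimension.
\begin{enumerate}
\item[(a)] There is a tilt $\theta$, independent of $N$, for which two settings tolerate noise $1-e^{-\Omega(N)}$. For any fixed $p<1$ and large $N$, $O(N^4\log(1/\delta))$ runs suffice.
\item[(b)] With $\theta=1/\mathrm{poly}(N)$, two settings detect $\varrho(p)$ whenever $1-p\ge\mathrm{poly}(N)\,2^{-\lceil N/2\rceil}$. Here $\mathrm{poly}(N)(1-p)^{-2}\log(1/\delta)$ runs suffice.
\item[(c)] The exponent in (b) is optimal for any number of settings, since $\varrho(p)$ is biseparable for $1-p\le1/(1+2^{\lceil N/2\rceil})$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $I$ be a color class with $|I|=\lceil N/2\rceil$. For (a), take $\kappa=1/10$. Then $m=O(N)$ and $3\kappa<(\ln2)/2$. For (b), take $\kappa=1/N$. Both claims follow from (\ref{v0}) and (\ref{runs}).

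Part (c) follows from two known results. First, suppose the adjacency matrix between $M$ and $\bar M$ has binary rank $r$. Then $\ket{G}$ has $2^r$ Schmidt coefficients across this cut, all equal to $2^{-r/2}$ \cite{Hein}. Second, $\varrho(p)$ is separable across a cut exactly when $1-p\le1/(1+2^Na_1a_2)$, where $a_1,a_2$ are the two largest Schmidt coefficients \cite{VT}.

It remains to find a cut of rank $\lfloor N/2\rfloor$. Put the first layer of the lattice into $M$ and the second into $\bar M$. The rows belonging to the first layer are then the unit vectors of the second layer. So these two layers add half their number of vertices to the rank of any cut of the remaining lattice. Repeat this step, treating a single remaining layer as a lattice of lower dimension, until at most one vertex is left.
\end{proof}

\section*{Detecting general graph states}

Short cycles can violate (\ref{cond}). The tilted setting then sees several stabilizing operators at once, with relative signs that depend on the codeword. We avoid this by using only the coherences between $\ket{\emptyset}$ and the states $\ket{g_l}$, for which all signs agree. Indeed, by (\ref{frame}), $\ket{G}$ has amplitudes of modulus $2^{-|J|/2}$ on $C$, and $\exs{g_l|G}=\exs{\emptyset|G}$ for all $l\in J$.

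Call an independent set $I$ \emph{weakly connected} if the edges between $I$ and $J$ connect all $N$ vertices (compare Ref.~\cite{Dunbar}). Every connected graph has such a set. Start with one vertex, and keep adding a vertex at distance exactly two from the current set while this is possible. At the end, every vertex is in $I$ or adjacent to it, and the edges meeting $I$ form a connected graph. There are at least $N-1$ such edges, so $|I|\ge(N-1)/\Delta$.

Fix a weakly connected $I$, and let
\[
t=\frac1{2N},\qquad u=\frac{t^\Delta}{100N^2},\qquad \varepsilon=\frac{u}{40N}.
\]
The first setting is again $Z$ on all qubits. The second measures qubit $k$ in the orthogonal basis
\[
\ket{0}+t_k\ket{1},\qquad \ket{1}-t_k\ket{0},
\]
with $t_k=t$ on $I$ and $t_k=u$ on $J$. For $V\subseteq I$, let $\ket{b_V}$ be the unnormalized product of the second vector on $V$ and the first vector elsewhere. The real symmetric matrix
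\begin{equation}
H=-\sum_V\frac{\ketbra{b_V}}{u\,(-t)^{|V|}}
\end{equation}
is measured with the second setting. Here and below, $V$ runs over the distinct sets among the $V_l$.

Put $\mu_x=1$ for $x\in C$ and $\mu_x=\varepsilon$ otherwise. For each unordered pair of distinct strings, define
\[
\ket{d_{xy}}=\sqrt{\mu_y/\mu_x}\,\ket{x}+\operatorname{sgn}(H_{xy})\sqrt{\mu_x/\mu_y}\,\ket{y}.
\]
Let $R$ project onto the strings that are nonempty proper subsets of some $g_l$. None of these is a codeword. Our witness is
\begin{equation}
\WW_3=\sum_{\{x,y\}}|H_{xy}|\,\ketbra{d_{xy}}-\tfrac12\ketbra{\emptyset}+\tfrac12R.
\label{W3}
\end{equation}
It has the same off-diagonal entries as $H$. Thus $\WW_3-H$ is diagonal and is measured with the first setting.

\begin{theorem}\label{all}
For every connected graph, $\WW_3$ is a witness. It detects $\varrho(p)$ whenever
\begin{equation}
1-p\ge6\cdot10^6\,N^6(2N)^{2\Delta}\,2^{-|I|},
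\qquad\text{where }|I|\ge\frac{N-1}{\Delta}.
\label{general}
\end{equation}
For bounded degree, the tolerance therefore tends to one exponentially in $N$.
\end{theorem}

\begin{proof}
\emph{(i) The entries of $H$.} We have $\exs{\emptyset|b_V}=(-t)^{|V|}$. The component $\exs{g_l|b_V}$ equals $u$ if $V_l=V$, and otherwise has modulus at most $ut$. Hence
\begin{equation}
H_{\emptyset,g_l}\le-1+Nt=-\tfrac12 .
\label{star}
\end{equation}
A codeword with $k$ elements in $J$ has a component of modulus at most $u^k$. The moduli for $k\ge2$ sum to at most $(1+u)^N-1-Nu\le N^2u^2$.

Let $n_V$ be the number of $l$ with $V_l=V$. Let $\beta_V$ be the sum of $|\exs{c|b_V}|$ over the nonzero codewords. Then
\[
\beta_V\le n_Vu+Nut+N^2u^2\le2n_Vu,\qquad\text{so}\qquad
\sum_V\beta_V\le2Nu\le t^\Delta .
\]
The moduli of all components of $\ket{b_V}$ sum to at most $(1+t)^N<2$.

We need three sums of $|H_{xy}|$. The sum $s_1$ runs over unordered pairs of distinct codewords other than the pairs $\{\emptyset,g_l\}$. The sum $s_2$ runs over $x\in C$, $y\notin C$. The sum $s_3$ runs over all entries. The estimates above give
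\begin{align*}
s_1&\le\sum_V\frac{t^{|V|}N^2u^2+\beta_V^2/2}{u\,t^{|V|}}
\le N^3u+\frac{2N^2u}{t^\Delta}\le\frac1{40},\\
s_2&\le\sum_V\frac{2\,(t^{|V|}+\beta_V)}{u\,t^{|V|}}\le\frac{4N}{u},
\qquad
s_3\le\frac{4N}{u\,t^\Delta}\le\frac1{u^2}.
\end{align*}

\emph{(ii) The witness property.} Since $I$ is weakly connected, every cut splits some $g_l$ into nonempty parts $T$ and $T'$. A product state across the cut has $\phi_\emptyset\phi_{g_l}=\phi_T\phi_{T'}$. Keep only the pair $\{\emptyset,g_l\}$ in the sum in (\ref{W3}), and use (\ref{star}). This gives
\[
2\exs{\WW_3}\ge|\phi_\emptyset-\phi_{g_l}|^2-|\phi_\emptyset|^2+|\phi_T|^2+|\phi_{T'}|^2
\ge\big(|\phi_T|-|\phi_{T'}|\big)^2\ge0 .
\]

\emph{(iii) The noise tolerance.} On $\ket{G}$, the pairs $\{\emptyset,g_l\}$, the pairs outside $C$ and the projector $R$ contribute nothing. Thus
\[
\exs{G|\WW_3|G}\le2^{-|J|}\big(4s_1+\varepsilon s_2-\tfrac12\big)\le-\tfrac3{10}\,2^{-|J|}.
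\]
Moreover,
\[
\tr\WW_3\le s_3+(\varepsilon+\varepsilon^{-1})s_2+N2^\Delta\le162\,N^2/u^2 .
\]
So $\tr[\WW_3\varrho(p)]<0$ whenever $1-p>540\,N^2u^{-2}2^{-|I|}$. Inserting the value of $u$ shows that (\ref{general}) is sufficient.
\end{proof}

Some restriction on the degree is necessary. The noisy GHZ state, whose graph is a star, is biseparable for $p\ge1/[2(1-2^{-N})]$ \cite{GS}. For that state $\WW_1$ coincides with the witness of Ref.~\cite{TG04}, and we claim no improvement.

\section*{Summary}

With two Pauli settings, the best noise tolerance for large cluster states is $1/2$, and the witness $\WW_1$ approaches it. With two tilted settings, the tolerance tends to one for all connected graph states of bounded degree. For cluster states, the visibility needed exceeds the true entanglement threshold by at most a polynomial factor.

The witness $\WW_1$ can be evaluated on data already taken for Ref.~\cite{TG04}, and for chains it improves on that witness from $N=5$ on. The results for tilted settings are asymptotic, and their constants have not been optimized. For the chain, (\ref{general}) guarantees a tolerance above $1/2$ for $N\ge210$. These results concern white noise and assume that the angles are known accurately. The bound (\ref{runs}) on the number of runs applies to $\WW_2$ only, since the mean of $\WW_3$ on the target is exponentially small.

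\begin{table}[h]
\centering
\caption{Noise tolerance for the linear cluster state with two Pauli settings. The last row is Eq.~(\ref{pstar}) and is optimal for these settings.}
\label{tab}
\medskip
\begin{tabular}{l|ccccccccc}
$N$ & 4 & 5 & 6 & 8 & 10 & 12 & 16 & 20 & $\infty$\\ \hline
Ref.~\cite{TG04} & 0.33 & 0.31 & 0.29 & 0.27 & 0.26 & 0.25 & 0.25 & 0.25 & $1/4$\\
$\WW_1$ & 0.33 & 0.33 & 0.33 & 0.36 & 0.40 & 0.43 & 0.47 & 0.49 & $1/2$
\end{tabular}
\end{table}

\end{document}
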